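\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{computation}[theorem]{Computation}
\theoremstyle{definition}
\newtheorem*{remarks-nonum}{Remarks}

\begin{document}

\title[Squares in recurrence sequences]{A short proof of Voutier's sharp bounds
on the number of squares in recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voutier showed that certain recurrence sequences attached to
$X^{2}-\left(a^{2}+b\right)Y^{4}=-b$ contain at most three distinct squares, and
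at most two if $b$ is a square, provided that $b$ is a prime power times a divisor
of $16$. We give a much shorter proof. One hypergeometric argument, valid for every
$b$, and an enumeration by hand leave $45$ explicit equations, for which we quote
existing Magma output. The same argument gives these bounds for arbitrary $b$,
with no computation, when the unit defining the sequence is not too small.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Ljunggren \cite{Lj} proved that $X^{2}-2Y^{4}=-1$ has exactly two solutions in
positive integers. Good bounds for whole families of such equations were later
obtained from the hypergeometric method of Thue and Siegel \cite{Si}, for instance
by Chen and Voutier \cite{CV} and by Akhtari \cite{Akh}.

Ljunggren's equation is the case $a=b=1$ of
\begin{equation}
\label{eq:main}
X^{2}-\left(a^{2}+b\right)Y^{4}=-b.
\end{equation}
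For $a=1$ and $b=4^{m}$, Stoll, Walsh and Yuan \cite{SWY} bounded the number of odd
positive solutions by three. Voutier \cite{V1,V2} approached \eqref{eq:main} through
the squares in a binary recurrence sequence. In \cite{V2} he found the optimal bounds
for their number when $b$ is close to a prime power, and deduced optimal bounds for
many of the equations \eqref{eq:main}. Our aim is to simplify the proof of his theorem.

\subsection{Results}

Throughout, $a$ and $b$ are positive integers for which $d=a^{2}+b$ is not a square,
and $t$ and $u$ are positive integers for which $\varepsilon=(t+u\sqrt{d})/2$ is a
unit of $\bbQ(\sqrt{d})$. For $k \in \bbZ$, the rational numbers $x_{k}$ and $y_{k}$
are given by
\begin{equation}
\label{eq:defn}
x_{k}+y_{k}\sqrt{d}=\left(a+\sqrt{d}\right)\varepsilon^{2k}.
\end{equation}
Thus $y_{0}=1$ and $x_{k}^{2}-dy_{k}^{2}=-b$.

\begin{conjecture}[Voutier \cite{V1}]
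\label{conj}
The set $\{y_{k}: k \in \bbZ\}$ contains at most three integer squares. If $b$ is
a square, it contains at most two.
\end{conjecture}

Call $b$ \emph{admissible} if it equals $p^{m}$, $2p^{m}$, $4p^{m}$, $8p^{m}$ or
$16p^{m}$ for a prime $p$ and an integer $m \geq 0$.

\begin{theorem}[Voutier {\cite[Theorem~1.2]{V2}}]
\label{thm:main}
Conjecture~$\ref{conj}$ is true for every admissible $b$.
\end{theorem}

On the way we obtain a result with no condition on the factorisation of $b$, which
we have not found in the literature. (For square $b$, a stronger result is
\cite[Theorem~1.4]{V1}.)

\begin{theorem}
\label{thm:general}
Conjecture~$\ref{conj}$ is true whenever $\gcd\left(b,16a^{2}\right)u^{2} \geq 88$.
In particular, it is true for all $a$ and $b$ if $u \geq 10$.
\end{theorem}

\begin{remarks-nonum}
(1) The proof in \cite{V2} writes $(x_{k} \pm \sqrt{-b})/(a+\sqrt{-b})$ as a fourth
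power in $\bbQ(\sqrt{-b})$, up to a rational factor which must then be controlled.
We take a fourth root in $\bbC$ instead, and use only that the square of twice its
imaginary part is an integer (Lemma~\ref{lem:int}). We also bound the hypergeometric
remainder on both sides by one induction, so that a single approximation gives the
contradiction. This removes the representation proposition and the computer-assisted
denominator estimates of \cite{V1}. It also removes the lower bounds for $y_{k}$, the
five-part case analysis and the search over $d \leq 10^{8}$ in \cite{V2}. No lemma of
either paper is assumed.

(2) Our proof of Theorem~\ref{thm:main} is not entirely free of machine computation.
It is by hand unless $a^{2}/b$ is one of $45$ explicit rational numbers. For these,
we need the number of solutions of $45$ individual equations \eqref{eq:main}, all with
$d<1000$. They are among the $1176$ cases that Voutier solved with a standard Magma
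routine. We quote his output as Computation~\ref{comp} and have not rerun it.
Theorem~\ref{thm:general} does not depend on it.

(3) Several ideas come from earlier work. The polynomials in Lemma~\ref{lem:hyp} are
the classical ones of Thue and Siegel, and our recursion for the remainder is a form
of its usual integral representation (compare \cite{CV}). Auxiliary numbers of which
only a power lies in a quadratic field occur in the work of Evertse \cite{Ev} and
Akhtari \cite{Akh}. From \cite{V1} we take the identity \eqref{eq:w} and the plan of
building the approximations from the smaller of two squares, after a gap principle.
The factorisation that opens the proof of Lemma~\ref{lem:list} is used in \cite{V2}.
\end{remarks-nonum}

Section~\ref{sect:lemmas} contains three lemmas. In Section~\ref{sect:prop} we use
them to prove Proposition~\ref{prop}, which limits the number of large squares. Both
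theorems are deduced in Section~\ref{sect:proofs}, and Section~\ref{sect:egs} recalls
examples where the bounds are attained.

\section{Lemmas about the sequences and the approximations}
\label{sect:lemmas}

Put $\bbK=\bbQ(\sqrt{-b}) \subset \bbC$. Given $k$, write
$\varepsilon^{k}=(T+U\sqrt{d})/2$ and let $N=\pm 1$ be its norm. As
$\varepsilon^{2}=t\varepsilon \pm 1$, both $T$ and $U$ are integers, and $u$ divides
$U$. We set
\[
P=T+aU \quad \text{and} \quad w_{k}=\frac{P-U\sqrt{-b}}{2}.
\]

\begin{lemma}
\label{lem:seq}
{\rm (a)} We have
\begin{gather}
\label{eq:PU}
4y_{k}=P^{2}+bU^{2}, \qquad P(P-2aU)-bU^{2}=4N, \\
\label{eq:w}
x_{k}+N\sqrt{-b}=\left(a+\sqrt{-b}\right)w_{k}^{2}.
\end{gather}
In particular $y_{k}>0$, and $w_{k}$ is an algebraic integer if $y_{k} \in \bbZ$.

\noindent
{\rm (b)} If $y_{k}>1$, then $PU \neq 0$ and
$\left|x_{k}\right| \geq 2\sqrt{b/27}\left(bU^{2}-4\right)$.
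\end{lemma}

\begin{proof}
(a) Expanding \eqref{eq:defn} gives
\[
4x_{k}=a\left(T^{2}+dU^{2}\right)+2dTU, \qquad 4y_{k}=T^{2}+dU^{2}+2aTU.
\]
Together with $T^{2}-dU^{2}=4N$, this yields \eqref{eq:PU}. With $\alpha=a+\sqrt{-b}$
we have $2w_{k}=T+U\overline{\alpha}$, so
$4\alpha w_{k}^{2}=\alpha T^{2}+2dTU+\overline{\alpha}dU^{2}$, which is \eqref{eq:w}.
The trace of $w_{k}$ is $P$ and its norm is $y_{k}$.

(b) Write $y=y_{k}$ and $V=\sqrt{b}\,|U|$. Multiply \eqref{eq:w} by
$\overline{w}_{k}^{2}$ and compare the coefficients of $\sqrt{-b}$:
\[
x_{k}PU/2+N\left(P^{2}-V^{2}\right)/4=y^{2}.
\]
Hence $|x_{k}PU| \geq 2y^{2}-2y>0$. Now $y$ is the arithmetic mean of $P^{2}$,
$V^{2}/3$, $V^{2}/3$, $V^{2}/3$, so $y^{2} \geq |P|V^{3}/\sqrt{27}$. It follows that
$|x_{k}| \geq 2\sqrt{b/27}\,V^{2}(1-1/y)$, and $V^{2}/y \leq 4$.
\end{proof}

Let $\cS$ be the set of algebraic integers $\gamma \in \bbC$ such that
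$\gamma^{2} \in \bbK$ and $|\gamma|^{2} \in \bbQ$. It is closed under multiplication.

\begin{lemma}
\label{lem:int}
If $\gamma \in \cS$ is not real, then $|\Imag \gamma| \geq 1/2$.
\end{lemma}

\begin{proof}
The algebraic integer $4(\Imag \gamma)^{2}=2|\gamma|^{2}-\gamma^{2}-\overline{\gamma}^{2}$
is rational.
\end{proof}

For $Z \in \bbC$ and an integer $r \geq 0$, define
\[
F_{r}=\sum_{j=0}^{r}C_{r,j}Z^{j}\overline{Z}^{\,r-j}, \quad
C_{r,j}=\binom{r+\frac14}{j}\binom{r-\frac14}{r-j}, \quad
\rho_{r}=\frac{1}{4}\prod_{n=1}^{r}\frac{n^{2}-\frac{1}{16}}{n\left(n+\frac12\right)}.
\]
The $\rho_{r}$ decrease, and $\rho_{1}=5/32$.

\begin{lemma}
\label{lem:hyp}
Let $Z=|Z|e^{i\theta}$ with $0<\theta \leq 1/32$, and put $g=2\sin(\theta/2)$.

\noindent
{\rm (a)} If $Z$ and $(Z-\overline{Z})/8$ are algebraic integers, then so is $F_{r}$.

\noindent
{\rm (b)} $|F_{r}| \leq 4^{r+1}\rho_{r}|Z|^{r}$.

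\noindent
{\rm (c)} $\rho_{r}|Z|^{r}g^{2r+1} \leq \left|\Imag\left(e^{-i\theta/4}F_{r}\right)\right|
\leq 1.01\rho_{r}|Z|^{r}g^{2r+1}$.
\end{lemma}

\begin{proof}
(a) $F_{r}$ is the coefficient of $\xi^{r}$ in the power series
\[
(1+Z\xi)^{r+1/4}(1+\overline{Z}\xi)^{r-1/4}
=(1+Z\xi)^{r}(1+\overline{Z}\xi)^{r}(1+8W)^{1/4},
\]
where $8W=(Z-\overline{Z})\xi/(1+\overline{Z}\xi)$. So it is enough that
$8^{n}\binom{1/4}{n}$ be an integer for all $n$. This number is integral at odd primes
because $1/4$ is. It is integral at $2$ because it equals $2^{n}/n!$ times an integer.

(b) The $C_{r,j}$ are positive, and by Vandermonde's identity their sum is
$\binom{2r}{r}=4^{r}\prod_{n=1}^{r}(n-\frac12)/n \leq 4^{r+1}\rho_{r}$.

(c) The imaginary part in question is $\pm|Z|^{r}R_{r}(\theta)$, where
\[
R_{r}(\theta)=(-1)^{r}\sum_{j=0}^{r}C_{r,j}\sin\left(\left(r+\tfrac14-2j\right)\theta\right).
\]
We prove that $\rho_{r}g^{2r+1} \leq R_{r}(\theta) \leq 1.01\rho_{r}g^{2r+1}$ for
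$0 \leq \theta \leq 1/32$. This is clear for $R_{0}(\theta)=g/(4\cos(\theta/4))$.

Let $r \geq 1$ and put $C_{r-1,-1}=C_{r-1,r}=0$. For $0 \leq j \leq r$, we have
\begin{align*}
\left(r^{2}-\tfrac{1}{16}\right)C_{r-1,j}&=\left(r+\tfrac14-j\right)(r-j)C_{r,j}, \\
\left(r^{2}-\tfrac{1}{16}\right)C_{r-1,j-1}&=j\left(j-\tfrac14\right)C_{r,j}.
\end{align*}
The difference of the right-hand sides is $r\left(r+\frac14-2j\right)C_{r,j}$. Therefore
\begin{align*}
2\sin\theta \cdot R_{r-1}(\theta)
&=(-1)^{r}\sum_{j=0}^{r}\left(C_{r-1,j}-C_{r-1,j-1}\right)
\cos\left(\left(r+\tfrac14-2j\right)\theta\right) \\
&=\frac{r}{r^{2}-1/16}\,R_{r}'(\theta).
\end{align*}
Since $R_{r}(0)=0$ and $2\sin\theta\,d\theta=2g\,dg$, integrating the two bounds for
$R_{r-1}$ gives those for $R_{r}$.
\end{proof}

\section{Proposition~\ref{prop} and its proof}
\label{sect:prop}

From now on, $c=b/\gcd\left(b,16a^{2}\right)$ denotes the denominator of $16a^{2}/b$.
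In this section $b$ need not be admissible.

\begin{proposition}
\label{prop}
Let $y_{k}<y_{\ell}$ be integer squares. If $x_{k}x_{\ell}>0$, or if $b$ is a square,
then $|x_{k}|<32c\sqrt{b}$.
\end{proposition}

We suppose that $|x_{k}| \geq 32c\sqrt{b}$, and construct an element $\beta F_{r}$ of
$\cS$ that violates Lemma~\ref{lem:int}.

\subsection{Prerequisites}

Let $z$ and $z'$ be the numbers \eqref{eq:w} for the indices $k$ and $\ell$, each
multiplied by the sign that makes its real part positive. Let
$\theta,\theta' \in (-\pi/2,\pi/2)$ be their arguments. After conjugating both numbers
if necessary, we have $\theta>0$. As $|z|=\sqrt{d}\,y_{k}$ and $|z'|=\sqrt{d}\,y_{\ell}$,
\[
0<|\theta'|<\theta<\tan\theta \leq \frac{1}{32c}.
\]
Put
\[
M=\left(y_{k}y_{\ell}\right)^{1/4}, \quad \beta=Me^{i(\theta'-\theta)/4}, \quad
g=2\sin(\theta/2), \quad \sigma=\sin\left(|\theta'|/4\right).
\]

By \eqref{eq:w}, the number $\beta^{4}=z'\overline{z}/d$ equals
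$\pm\left(w_{\ell}\overline{w}_{k}\right)^{2}$ or its conjugate, the sign being that of
$x_{k}x_{\ell}$. If this sign is negative, then $b$ is a square and $i \in \bbK$. So
$\beta^{2}$ is always an algebraic integer of $\bbK$. Also
$|\beta|^{2}=\sqrt{y_{k}y_{\ell}} \in \bbZ$, and hence $\beta \in \cS$.

We apply Lemma~\ref{lem:hyp} with $Z=\lambda z$, where $\lambda=4\sqrt{c/b}$. Then
$\Imag Z=4\sqrt{c}$, and $(\Real Z)^{2}=16x_{k}^{2}/\gcd\left(b,16a^{2}\right)$ is an
integer because $x_{k}^{2}=a^{2}y_{k}^{2}+b\left(y_{k}^{2}-1\right)$. So $F_{r}$ is an
algebraic integer. It lies in $\lambda^{r}\bbK$, and $\lambda^{2} \in \bbQ$, so
$F_{r} \in \cS$.

We need two inequalities. First,
\[
4g\sigma\cos\frac{\theta}{2}\cos\frac{\theta'}{2}\cos\frac{\theta'}{4}
=\sin\theta\sin|\theta'|=\frac{b}{dM^{4}}<\frac{1}{M^{4}}.
\]
Each of the cosines exceeds $0.999$, so
\begin{equation}
\label{eq:sigma}
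\sigma<\frac{0.26}{gM^{4}}.
\end{equation}
Second, $|Z|=4\sqrt{c}/\sin\theta$, $g=\sin\theta/\cos(\theta/2)$ and
$\cos\theta \leq \cos^{4}(\theta/2)$, so
\begin{equation}
\label{eq:Z}
4|Z|^{4}g^{6}=\frac{1024c^{2}\sin^{2}\theta}{\cos^{6}(\theta/2)}
\leq 1024c^{2}\tan^{2}\theta \leq 1.
\end{equation}

\subsection{Choice of $r$}

Put $\mu_{r}=M|Z|^{r}g^{2r+1}$. Since $\beta$ is not real, Lemma~\ref{lem:int} gives
\[
1/2 \leq |\Imag \beta| \leq M\sin(\theta/4)+M\sigma.
\]
Each term on the right is less than $0.26\mu_{0}$, so $\mu_{0}>0.96$. Then
\eqref{eq:sigma} shows that $M\sigma<0.26g^{2}/\mu_{0}^{3}<0.01$, and the same
inequality now gives $\mu_{0}>3/2$.

By \eqref{eq:Z}, we have $|Z|g^{2}<1$, so $\mu_{r} \to 0$. We can therefore fix
$r \geq 1$ with
\[
\mu_{r}<3/2 \leq \mu_{r-1}.
\]

\subsection{The contradiction}

With $G=e^{-i\theta/4}F_{r}$, we have
\[
\Imag\left(\beta F_{r}\right)=M\cos(\theta'/4)\Imag G \pm M\sigma\Real G.
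\]
By Lemma~\ref{lem:hyp}(c), the absolute value of the first term lies between
$0.99\rho_{r}\mu_{r}$ and $1.01\rho_{r}\mu_{r}$. For the second term,
Lemma~\ref{lem:hyp}(b), \eqref{eq:sigma} and \eqref{eq:Z} give
\[
\frac{M\sigma|G|}{\rho_{r}\mu_{r}}
<\frac{0.26 \cdot 4^{r+1}}{M^{4}g^{2r+2}}
=\frac{4.16\left(4|Z|^{4}g^{6}\right)^{r-1}}{\mu_{r-1}^{4}}
\leq \frac{4.16}{(3/2)^{4}}<0.83.
\]
So the two terms cannot cancel, and
\[
0<\left|\Imag\left(\beta F_{r}\right)\right|<1.84 \cdot \frac{5}{32} \cdot \frac{3}{2}<\frac{1}{2}.
\]
As $\beta F_{r} \in \cS$, this contradicts Lemma~\ref{lem:int}, and
Proposition~\ref{prop} follows. \qed

\section{Proofs of the Theorems}
\label{sect:proofs}

Call an integer square $y_{k}>1$ \emph{small} if $|x_{k}|<32c\sqrt{b}$, and \emph{large}
otherwise. By Proposition~\ref{prop}, there is at most one large square for each sign
of $x_{k}$, and at most one altogether if $b$ is a square. So
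\emph{Conjecture~$\ref{conj}$ holds for every sequence with no small square}.

\subsection{Proof of Theorem~\ref{thm:general}}

If $y_{k}$ is a small square, then Lemma~\ref{lem:seq}(b) gives $U \neq 0$ and
$bU^{2}<4+16\sqrt{27}\,c<88c$. That is,
\begin{equation}
\label{eq:87}
\gcd\left(b,16a^{2}\right)U^{2} \leq 87.
\end{equation}
Since $u$ divides $U$, the hypothesis of the theorem rules this out. \qed

\subsection{Small squares for admissible $b$}

\begin{lemma}
\label{lem:list}
If $b$ is admissible and there is a small square, then $a^{2}/b=a_{0}^{2}/b_{0}$, where
$\left(a_{0},b_{0}\right)$ is one of the $27$ distinct pairs in Table~$\ref{table}$ or
one of the $18$ pairs
\begin{equation}
\label{eq:family}
\begin{gathered}
(1,12),\ (1,28),\ (1,9),\ (3,44),\ (2,13),\ (3,17), \\
(7,76),\ (9,92),\ (11,108),\ (6,29),\ (13,124),\ (8,37), \\
(9,41),\ (19,172),\ (21,188),\ (11,49),\ (12,53),\ (27,236).
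\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $y_{k}=Y^{2}$ be small, with $Y \geq 2$. This means that
\begin{equation}
\label{eq:small}
\left(1+a^{2}/b\right)Y^{4}<1024c^{2}+1.
\end{equation}
Put $A=2Y-P$ and $B=2Y+P$. By \eqref{eq:PU}, these are positive integers with
$AB=bU^{2}$. Changing the signs of $T$ and $U$ interchanges $A$ and $B$ and preserves
\eqref{eq:PU}. So we may assume that $v_{p}(A) \leq v_{p}(B)$, where $v_{p}$ is the
$p$-adic valuation and $p$ is the prime in the definition of admissibility.

\vspace*{1.0mm}

(i) \emph{The values of $A$.}
Let $h=\gcd(A,B)$. As $h$ divides $2P$ and $bU^{2}$, the second identity in
\eqref{eq:PU} shows that neither $8$ nor an odd prime divides $h$. Since $A+B=4Y$, we
get $h=\gcd(A,4)$.

We have $v_{p}(A)=v_{p}(h)$. So an odd prime factor of $A$ divides neither $B$ nor $b$.
Hence the odd part of $A$ is a square, $s^{2}$, and $s$ divides $U$. Next, $hA$ divides
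$bU^{2}$, and either $v_{2}(b) \leq 4$, or else $p=2$ and $v_{2}(hA) \leq 4$. It follows
that $hA$ divides $\gcd(b,16)U^{2}$. By \eqref{eq:87}, $A\gcd(A,4) \leq 87$, and so
\[
A \in \{1,2,4,8,9,16,18,25,49,81\}.
\]

(ii) \emph{The values of $P$.}
Put $P'=P-2aU-2A$. Using $B=A+2P$ in \eqref{eq:PU}, we obtain
\begin{equation}
\label{eq:param}
\begin{gathered}
PP'=A^{2}+4N, \qquad Y=(A+P)/2, \\
aU=(P-P')/2-A, \qquad bU^{2}=A(A+2P).
\end{gathered}
\end{equation}

Suppose that $(A,N) \neq (2,-1)$. Then $P$ is a divisor of the non-zero integer
$A^{2}+4N$, and it satisfies
\[
P \equiv P' \pmod{2s}, \qquad A+2P>0, \qquad A+P \geq 4.
\]
The congruence gives $P^{2} \equiv 4N \pmod{s}$, so $N=1$ when $s=3$, $7$ or $9$.
Table~\ref{table} lists all such divisors $P$. Each of them determines $Y$, $a^{2}/b$ and
hence $c$, by \eqref{eq:param}. Those in the last column violate \eqref{eq:small}, apart
from $(A,P)=(4,10)$, which gives $aU=0$. The others give the pairs shown.

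For example, take $A=16$ and $N=-1$. For $P=14$ we find $aU=-18$ and $bU^{2}=704$, so
$a^{2}/b=9^{2}/176$. For $P=6$ we find $Y=11$, $a^{2}/b=17^{2}/112$ and $c=7$. The left
side of \eqref{eq:small} then exceeds $52000$, while the right side is $50177$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{r|r|l|l}
$A$ & $A^{2}+4N$ & $P$: $\left(a_{0},b_{0}\right)$ & excluded $P$ \\ \hline
1  & 5    & 5: $(1,11)$ & \\
1  & $-3$ & 3: $(1,7)$ & \\
2  & 8    & 2: $(3,12)$;\ \ 4: $(1,20)$ & \\
4  & 20   & 2: $(2,2)$ & $10$ \\
4  & 12   & 2: $(3,8)$;\ \ 6: $(1,16)$ & \\
8  & 68   & $-2$: $(2,2)$;\ \ 34: $(2,38)$ & $2$ \\
8  & 60   & $-2$: $(3,8)$;\ \ 2: $(11,24)$; & $6$ \\
   &      & 10: $(3,56)$;\ \ 30: $(3,136)$ & \\
9  & 85   & $-1$: $(11,7)$;\ \ 1: $(17,11)$;\ \ 5: $(5,19)$; & \\
   &      & 17: $(1,43)$;\ \ 85: $(11,179)$ & \\
16 & 260  & 26: $(1,17)$ & $\pm 2,10,130$ \\
16 & 252  & $-6$: $(1,16)$;\ \ 14: $(9,176)$;\ \ 18: $(7,208)$ & $\pm 2,6,42,126$ \\
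18 & 328  & $-4$: $(7,20)$;\ \ 4: $(19,52)$ & $\pm 2,82,164$ \\
25 & 629  & 17: $(7,59)$ & $37$ \\
25 & 621  & $-9$: $(1,7)$;\ \ 9: $(11,43)$;\ \ 69: $(1,163)$ & $\pm 1,621$ \\
49 & 2405 & 65: $(5,179)$ & $\pm 5,37,481$ \\
81 & 6565 & 65: $(11,211)$;\ \ 101: $(7,283)$ &
\end{tabular}
\vspace*{2.0mm}
\caption{The possible values of $A$ and $P$ for $(A,N) \neq (2,-1)$}
\label{table}
\end{table}

(iii) \emph{The case $(A,N)=(2,-1)$.}
Here $P=2Y-2 \neq 0$, so $P'=0$. Thus $aU=Y-3$, $bU^{2}=4(2Y-1)$ and $c \leq 2Y-1$.
Now \eqref{eq:small} implies that
\[
\frac{Y^{4}\left(Y^{2}+2Y+5\right)}{8Y-4}<1024(2Y-1)^{2}+1.
\]
This is false for $Y=31$. It is also false for $Y \geq 32$, when the left side exceeds
$Y^{5}/8 \geq 4096Y^{2}$. So $Y \leq 30$. We can discard $Y=3$, where $aU=0$, and $Y=13$,
where $c=1$ and \eqref{eq:small} fails.

For the remaining $Y$ we have $25 \nmid 2Y-1$. Since $\gcd(Y-3,2Y-1)$ divides $5$, no odd
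prime divides $U$. So $2Y-1$ is the odd part of $b$, which is a prime power. This leaves
\[
Y=2,4,5,6,7,9,10,12,14,15,16,19,21,22,24,25,27,30,
\]
and these values give the pairs \eqref{eq:family}, in order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that there is a small square. Let $\left(a_{0},b_{0}\right)$ be the pair
from Lemma~\ref{lem:list}, and put $q=a_{0}/a$ and $d_{0}=a_{0}^{2}+b_{0}$. Then
$b_{0}=q^{2}b$ and $d_{0}=q^{2}d$. In particular, $b_{0}$ is a square if $b$ is. Every
integer square $y_{j}=Y^{2}$ gives a solution in positive integers of
\begin{equation}
\label{eq:45}
X^{2}-d_{0}Y^{4}=-b_{0},
\end{equation}
with $X=q|x_{j}|$, since this rational number has a positive integer square. We now use
the one result that we quote.

\begin{computation}[{\cite[Subsection~3.9]{V2}}]
\label{comp}
For $\left(a_{0},b_{0}\right)=(2,38)$, equation \eqref{eq:45} has four solutions in
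positive integers, and for $(1,16)$ it has three. For the other $43$ pairs in
Lemma~$\ref{lem:list}$, it has at most three, and at most two if $b_{0}$ is a square.
\end{computation}

Each equation takes one call to the function \texttt{IntegralQuarticPoints} of Magma
\cite{Magma}, applied to the quartic $d_{0}Y^{4}-b_{0}$ with the known point $Y=1$,
$X=a_{0}$. The calls reported in \cite{V2} include all $45$. Indeed, they cover every pair
with $b_{0}$ admissible and $d_{0}<128$. They also cover those with $b_{0}d_{0} \leq 10^{8}$
whose sequence contains a square $1<Y^{2}<1800b_{0}^{3/2}$, where $Y>b_{0}/4$ for odd
$b_{0}$ and $Y>b_{0}/16$ for even $b_{0}$. Our pairs, with the values of $Y$ found in
Lemma~\ref{lem:list}, satisfy these conditions.

Only $(2,38)$ and $(1,16)$ remain. There $d_{0}=42$ or $17$ is squarefree, so $2\varepsilon$
lies in $\bbZ[\sqrt{d_{0}}]$. We can therefore replace $(a,b)$ by
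$\left(a_{0},b_{0}\right)$ without changing the $y_{j}$. By Lemma~\ref{lem:seq}, we then have
$4y_{j}>b_{0}$ whenever $y_{j}>1$. So the solution $(X,Y)=(58,3)$ in the first case, and the
solution $(16,2)$ in the second, do not come from the sequence. At most three squares
remain in the first case and at most two in the second. \qed

\section{Examples}
\label{sect:egs}

The following sequences are taken from \cite{V2}.

For $(a,b,t,u)=(1,7,2,1)$ we have $y_{0}=1$, $y_{1}=2^{2}$ and $y_{-3}=8^{2}$. For
$(a,b,t,u)=(1,9,6,2)$ we have $y_{0}=1$ and $y_{1}=5^{2}$. So neither bound in
Theorem~\ref{thm:main} can be lowered.

For $(a,b,t,u)=(36,29,364,10)$ we have $y_{-1}=27^{2}$ and $y_{1}=363^{2}$, so three squares
can occur under the hypothesis of Theorem~\ref{thm:general}. Both of these squares are
large, and $x_{-1}<0<x_{1}$. Hence the sign condition in Proposition~\ref{prop} cannot be
dropped when $b$ is not a square.

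\end{document}
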